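\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[How often a Gaussian polynomial exceeds its mean]{The least probability that a Gaussian polynomial exceeds its mean and a tail comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every $d$, we find the least possible probability that a polynomial of degree at most $d$ in any number of Gaussian variables is at least its mean. It is the Gaussian tail at the largest zero of a Hermite polynomial, two-sided for even $d$ and one-sided for odd $d$. For odd degrees, this also gives the best dimension-free constant in the same problem on spheres. The method yields, in addition, a tail bound for nonnegative Gaussian polynomials which is optimal up to a factor of $2$.
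\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a standard Gaussian vector in $\R^n$ and let $f$ be a real polynomial on $\R^n$ of degree at most $d$. A basic consequence of hypercontractivity is that the law of $f(X)$ is controlled in terms of $d$ alone, whatever the dimension (see \cite{J, OD}). We look for the optimal form of two estimates of this kind.

The first says that the mean of $f(X)$ is never an extreme quantile: there is $c_d>0$ such that
\begin{equation}\label{eq:mean}
\p{f(X) \geq \E f(X)} \geq c_d.
\end{equation}
Such bounds, for Gaussian variables and for random signs, are used in the analysis of approximation algorithms \cite{AGK, HLNZ}. The usual proof compares moments of $f(X)-\E f(X)$ and applies a Paley--Zygmund argument. It gives $c_d = \frac14e^{-2d}$, see Theorem 9.24 in \cite{OD} (the statement for signs passes to Gaussians by the central limit theorem). The $L_1$--$L_2$ comparison of Eskenazis and Ivanisvili \cite{EI}, with the constant recorded in \cite{IX}, improves this to $c_d=\frac14(2.408\ldots)^{-2d}$, which is the best general bound we know of. For quadratic forms of arbitrary signature, He, Luo, Nie and Zhang \cite{HLNZ} obtained $\frac{3}{100}$ and Veraar \cite{V} obtained $\frac{2\sqrt3-3}{15}\approx 0.031$. Extremal probabilities for positive semidefinite forms are studied in \cite{SB}.

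In approximation theory, \eqref{eq:mean} appears as the problem of the least measure of the set on which a polynomial with zero mean is nonnegative. Babenko \cite{B} solved it on the circle, where the answer is the proportion $\frac{1}{d+1}$, and Arestov and Raevskaya \cite{AR} treated an interval. These results concern one variable. Our first theorem gives the exact value of $c_d$ for every $d$, in any number of variables.

The second estimate concerns large values. If $f(X)$ belongs to the Wiener chaos of order $k$ and has variance $1$, then
\begin{equation}\label{eq:Major}
\p{|f(X)| \geq t} \leq C_k\exp\left(-\tfrac12\big(\sqrt{k!}\,t\big)^{2/k}\right), \qquad t>0,
\end{equation}
see Major \cite{M}. The Hermite polynomial of one variable shows that the exponent is right, but its tail is smaller than this bound by a factor of order $t^{-1/k}$. Our second theorem recovers this factor. It applies to all polynomials, and its threshold and constant are explicit.

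Section 2 contains the statements, Section 3 the proofs and Section 4 some comments, including what remains open.

\section{Results}

Throughout, $G$ is a standard Gaussian random variable and $\varphi$ is its density. We write $H_0, H_1, \dots$ for the monic Hermite polynomials, so that $\E H_i(G)H_j(G) = j!\,\1_{i=j}$. The largest zero of $H_m$ is denoted by $z_m$. Thus $z_1=0$, $z_2=1$, $z_3=\sqrt3$ and $z_4=\sqrt{3+\sqrt6}$.

\subsection{Exceeding the mean}

For $m \geq 1$, set
\[
\delta_{2m-2} = \p{|G| \geq z_m}, \qquad \delta_{2m-1} = \p{G \geq z_m}.
\]

\begin{theorem}\label{thm:mean}
For all $n, d \geq 1$ and every real polynomial $f$ on $\R^n$ of degree at most $d$,
\[
\p{f(X) \geq \E f(X)} \geq \delta_d.
\]
Equality holds for $f(x) = f_d(x_1)$, where
\[
f_{2m-2}(s) = \frac{H_m(s)^2}{s^2-z_m^2} \quad (m\geq2), \qquad f_{2m-1}(s) = \frac{H_m(s)^2}{s-z_m} \quad (m \geq 1).
\]
\end{theorem}

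The first values, rounded to four places, are
\[
\begin{array}{c|cccccc}
d & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
\delta_d & 0.5 & 0.3173 & 0.1587 & 0.0833 & 0.0416 & 0.0196
\end{array}
\]
In particular, among all quadratic polynomials the worst one is $x_1^2$. The classical asymptotics of $z_m$ (Section 6.32 in \cite{Sz}) give
\[
\delta_d = \exp\left(-d + (\kappa+o(1))d^{1/3}\right), \qquad d \to \infty,
\]
where $\kappa = 2^{2/3}|a_1| = 3.71\ldots$ and $a_1$ is the first zero of the Airy function.

\subsection{Spheres and cubature}

Let $\sigma$ be the uniform probability measure on the sphere $S^{n-1}$. The next corollary determines, for odd degrees, the infimum over all dimensions in the spherical version of Babenko's problem.

\begin{corollary}\label{cor:sphere}
Let $n \geq 2$, $d \geq 1$ and let $f$ be a real polynomial on $\R^n$ of degree at most $d$. If $d$ is odd, or if $d$ is even and $f$ is an even function, then
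\[
\sigma\left(f \geq \int_{S^{n-1}} f \,\dd\sigma\right) \geq \delta_d.
\]
In neither case can $\delta_d$ be replaced by a larger constant independent of $n$.
\end{corollary}

Theorem \ref{thm:mean} also has a dual form. It tells us exactly how much of the space can be forbidden if the Gaussian moments up to order $d$ are to be matched.

\begin{corollary}\label{cor:cub}
Let $n,d\geq1$ and let $A \subset \R^n$ be a Borel set with $\p{X \in A} < \delta_d$. Then there is a random vector $Y$ taking finitely many values, all outside $A$, such that $\E f(Y) = \E f(X)$ for every polynomial $f$ of degree at most $d$. In every dimension, this fails for some $A$ with $\p{X \in A} = \delta_d$.
\end{corollary}

\subsection{Tail comparison}

Let $h_j = H_j/\sqrt{j!}$ and
\[
K_k(s) = \sum_{j=0}^k h_j(s)^2.
\]

\begin{theorem}\label{thm:tail}
For all $n, k \geq 1$, every nonzero nonnegative polynomial $F$ on $\R^n$ of degree at most $2k$ and every $b \geq 0$,
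\begin{equation}\label{eq:tail}
\p{F(X) \geq K_k(b)\,\E F(X)} \leq \p{|G| \geq b}.
\end{equation}
For every $b \geq z_k$, there is such an $F$ for which the left hand side is at least half of the right hand side.
\end{theorem}

The polynomial $F$ need not be a sum of squares. Taking $F = f^2$, we can compare with the tail of $h_k(G)$, which gives the factor missing from \eqref{eq:Major}.

\begin{corollary}\label{cor:Herm}
Fix $k \geq 1$. Uniformly over all $n$ and all real polynomials $f$ on $\R^n$ of degree at most $k$ with $\E f(X)^2 = 1$,
\[
\p{|f(X)| \geq t} \leq \big(\sqrt{e}+o(1)\big)\,\p{|h_k(G)| \geq t}, \qquad t \to \infty.
\]
\end{corollary}

\section{Proofs}

\subsection{Auxiliary results}

We first pass from $\R^n$ to a line. The localisation lemma of Lov\'asz and Simonovits \cite{LS} would leave us with truncated Gaussian measures, for which our bounds are false. We need a line carrying a full Gaussian measure. The idea is to shrink the covariance only in directions orthogonal to the gradient of the integral which is to be preserved. It comes from Eldan's stochastic localisation \cite{E}, as used by Klartag \cite{K} and, for a rank-one decomposition of Ising models, by Eldan, Koehler and Zeitouni \cite{EKZ}. Here a maximum principle takes the place of the stochastic process.

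\begin{lemma}\label{lm:line}
Let $f$ be a real polynomial on $\R^n$, let $U \subset \R^n$ be open and let $\e > 0$. There are $a, w \in \R^n$ (possibly $w=0$) such that
\[
|\E f(a+Gw) - \E f(X)| < \e \qquad\text{and}\qquad \p{a+Gw \in U} < \p{X \in U} + \e.
\]
\end{lemma}
\begin{proof}
For $a \in \R^n$ and a positive semidefinite $n\times n$ matrix $\Sigma$, put
\[
P(a,\Sigma) = \p{a+\Sigma^{1/2}X \in U}, \qquad M(a,\Sigma) = \E f(a+\Sigma^{1/2}X) - \E f(X),
\]
and
\[
J(a,\Sigma) = P(a,\Sigma) + \frac{1+\e}{\e^2}M(a,\Sigma)^2 + \frac{\e}{4n}\left(|a|^2 + 2\tr\Sigma\right).
\]
The function $M$ is a polynomial in $a$ and $\Sigma$. Since $U$ is open, $P$ is lower semicontinuous, by Fatou's lemma. Thanks to the last term, the sublevel sets of $J$ are compact, so $J$ attains its minimum at some $(a,\Sigma)$. At this point,
\[
J(a,\Sigma) \leq J(0,I) = \p{X \in U} + \frac{\e}{2}.
\]
The three terms of $J$ are nonnegative, hence $P(a,\Sigma) < \p{X \in U}+\e$ and $|M(a,\Sigma)| < \e$. It remains to show that $\Sigma$ has rank at most $1$, for then $\Sigma = ww^\top$ with some $w\in\R^n$.

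Suppose that the rank is at least $2$. Then the range of $\Sigma$ contains a vector $v \neq 0$ orthogonal to $\nabla_a M(a,\Sigma)$. Choose $c > 0$ such that $\Sigma - cvv^\top$ is positive semidefinite, and let $Z$ be a centred Gaussian vector with this covariance, independent of $G$. We regard $P$, $M$ and $J$ as functions of $(s,\tau) \in \R \times (-c,\infty)$, evaluating them at
\[
(a+sv,\ \Sigma + \tau vv^\top).
\]
The Gaussian vector with these parameters has the law of $a + (s+\sqrt{c+\tau}\,G)v + Z$. Conditioning on $G$, we see that each of $P$ and $M$ has the form $\E u(s+\sqrt{c+\tau}\,G)$, for a Borel function $u$ on $\R$ of at most polynomial growth. Both are therefore smooth and are annihilated by the heat operator
\[
\mathcal{L} = \partial_\tau - \tfrac12\partial_s^2.
\]
It follows that $\mathcal{L}(M^2) = -(\partial_sM)^2$, which vanishes at $(0,0)$ by the choice of $v$. Moreover,
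\[
\mathcal{L}\left(|a+sv|^2 + 2\tr(\Sigma+\tau vv^\top)\right) = 2|v|^2 - |v|^2 = |v|^2.
\]
Thus $\mathcal{L}J(0,0) = \frac{\e}{4n}|v|^2 > 0$. On the other hand, $(0,0)$ is an interior minimum of $J$, so $\partial_\tau J = 0$ and $\partial_s^2J \geq 0$ there. This gives $\mathcal{L}J(0,0) \leq 0$, a contradiction.
\end{proof}

We now collect what we need about Hermite polynomials (see Chapter 5 in \cite{Sz}). They have real simple zeros, placed symmetrically about the origin, the zeros of consecutive polynomials interlace, and
\begin{equation}\label{eq:Herm}
H_m' = mH_{m-1}, \qquad H_m = xH_{m-1} - H_{m-1}', \qquad H_m'' = xH_m' - mH_m.
\end{equation}
Fix $m \geq 2$, let $y_1 < \dots < y_{m-1}$ be the zeros of $H_{m-1}$ and set $R = H_m/H_{m-1}$. This is an odd function, and by \eqref{eq:Herm},
\begin{equation}\label{eq:R}
R(x) = x - \sum_{i=1}^{m-1}\frac{1}{x-y_i}, \qquad R'(x) = 1 + \sum_{i=1}^{m-1}\frac{1}{(x-y_i)^2} > 1.
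\end{equation}
Since $H_{m-1}'/H_{m-1} = x - R$, we also have the Riccati equation
\begin{equation}\label{eq:Ric}
R' = m - R\,\frac{H_{m-1}'}{H_{m-1}} = m - xR + R^2.
\end{equation}

The next lemma is the one-dimensional case of Theorem \ref{thm:mean} for even degrees. On the circle, the sharp bound is obtained by rotating the equally spaced quadrature formula. We move the Gauss quadrature instead, and the point is to identify the slowest node.

\begin{lemma}\label{lm:1d}
Let $m \geq 2$ and let $Q$ be a real polynomial on $\R$ of degree at most $2m-2$ with $\E Q(G) > 0$. Then
\[
\p{Q(G) > 0} \geq \p{|G| \geq z_m}.
\]
\end{lemma}
\begin{proof}
The points $y_i$ cut $\R$ into $m$ open intervals. By \eqref{eq:R}, the function $R$ increases from $-\infty$ to $\infty$ on each of them. Let $x_1(t) < \dots < x_m(t)$, $t \in \R$, be the corresponding inverse functions. They are the zeros of $q_t = H_m - tH_{m-1}$, and $x_m(0) = z_m$. Put
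\[
v_j(t) = \varphi(x_j(t))\,x_j'(t),
\]
the rate at which the $j$th node sweeps out Gaussian measure. We use two claims, proved below.

\textbf{Claim 1.} For every $t\in\R$, there is $j$ with $Q(x_j(t)) > 0$.

\textbf{Claim 2.} For every $t \geq 0$ and every $j$, we have $v_j(t) \geq v_m(t)$.

Changing variables on each of the $m$ intervals and applying Claim 1,
\[
\p{Q(G) > 0} = \int_{\R}\sum_{j=1}^m \1_{\{Q(x_j(t)) > 0\}}v_j(t)\,\dd t \geq \int_{\R}\min_j v_j(t)\,\dd t.
\]
As $R$ is odd, $x_j(-t) = -x_{m+1-j}(t)$, so $\min_j v_j$ is an even function. By Claim 2, the last integral equals
\[
2\int_0^\infty v_m(t)\,\dd t = 2\int_{z_m}^\infty \varphi(x)\,\dd x. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim 1]
Fix $t$ and let $\ell_1, \dots, \ell_m$ be the Lagrange polynomials of the nodes $x_j = x_j(t)$. A polynomial $S$ of degree at most $2m-2$ can be written as $S = q_tT + \sum_j S(x_j)\ell_j$ with $\deg T \leq m-2$. Both $H_m$ and $H_{m-1}$ are orthogonal to $T$, therefore
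\[
\E S(G) = \sum_{j=1}^m S(x_j)\,\E\ell_j(G).
\]
The choice $S = \ell_j^2$ shows that $\E\ell_j(G) = \E\ell_j(G)^2 > 0$. The choice $S = Q$ then gives the claim.
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $\rho_j(t) = R'(x_j(t))$. By \eqref{eq:R} and \eqref{eq:Ric},
\[
\rho_j = m + t^2 - tx_j > 1, \qquad x_j' = \frac{1}{\rho_j}, \qquad v_j = \frac{\varphi(x_j)}{\rho_j}.
\]
In particular, $\rho_j' = 2t - x_j - t/\rho_j$, and so
\[
(\log v_j)' = -\frac{x_j}{\rho_j} - \frac{\rho_j'}{\rho_j} = -t\left(\frac{2}{\rho_j} - \frac{1}{\rho_j^2}\right) = -t + t\left(1-\frac{1}{\rho_j}\right)^2.
\]
For $t \geq 0$, the inequality $x_j \leq x_m$ gives $\rho_j \geq \rho_m > 1$, hence $(\log v_j)' \geq (\log v_m)'$. At $t = 0$, all the $\rho_j$ equal $m$ and $|x_j(0)| \leq z_m$, so $v_j(0) \geq v_m(0)$. Integrating from $0$ to $t$ finishes the proof.
\end{proof}

For Theorem \ref{thm:tail}, we need two standard properties of $K_k$, the reciprocal of the Christoffel function. We give the short arguments.

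\begin{lemma}\label{lm:K}
Let $k \geq 1$. The even polynomial $K_k$ is strictly increasing on $[0,\infty)$. Every nonnegative polynomial $Q$ on $\R$ of degree at most $2k$ satisfies
\[
Q(s) \leq K_k(s)\,\E Q(G), \qquad s\in\R.
\]
\end{lemma}
\begin{proof}
Take $m = k+1$. By the Christoffel--Darboux formula, $k!\,K_k = W$, where $W = H_m'H_{m-1} - H_mH_{m-1}' = H_{m-1}^2R'$. The differential equation in \eqref{eq:Herm} gives
\[
W' = xW - H_mH_{m-1} = H_{m-1}^2(xR'-R).
\]
Using \eqref{eq:R} and averaging the terms with $y_i$ and $-y_i$, we get
\[
xR' - R = \sum_{i=1}^{m-1}\frac{2x-y_i}{(x-y_i)^2} = \sum_{i=1}^{m-1}\frac{2x^3}{(x^2-y_i^2)^2}.
\]
Thus $W'(x) > 0$ for all but finitely many $x > 0$.

For the second part, write $Q = Q_1^2+Q_2^2$ with real polynomials $Q_1$, $Q_2$ of degree at most $k$. Expanding $Q_i$ in the orthonormal basis $h_0, \dots, h_k$, the Cauchy--Schwarz inequality yields $Q_i(s)^2 \leq K_k(s)\,\E Q_i(G)^2$.
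\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

Subtracting a constant, we assume that $\E f(X) = 0$.

\emph{Case 1: $d = 2m-2$, $m \geq 2$.}
Fix $\e > 0$ and apply Lemma \ref{lm:line} with $U = \{f > -\e\}$. The polynomial $Q(s) = f(a+sw)+\e$ has degree at most $2m-2$ and $\E Q(G) > 0$. By Lemma \ref{lm:1d},
\[
\delta_d \leq \p{Q(G) > 0} = \p{a+Gw \in U} < \p{f(X) > -\e} + \e.
\]
As $\e \downarrow 0$, the right hand side tends to $\p{f(X) \geq 0}$.

\emph{Case 2: $d = 2m-1$, $m\geq1$.}
The even part $\tilde f(x) = \frac12(f(x)+f(-x))$ has degree at most $2m-2$ and mean zero. If $\tilde f(x) \geq 0$, then $f(x) \geq 0$ or $f(-x) \geq 0$. By the symmetry of $X$ and Case 1,
\begin{equation}\label{eq:sym}
\p{f(X) \geq 0} \geq \tfrac12\,\p{\tilde f(X) \geq 0} \geq \tfrac12\delta_{2m-2} = \delta_{2m-1}.
\end{equation}
When $m = 1$, we use instead that $\tilde f = 0$ and $\delta_0 = 1$.

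Finally, $f_d$ is a polynomial of degree $d$. It is the product of $H_m$ and a polynomial of degree less than $m$, so $\E f_d(G) = 0$. Up to finitely many points, the set $\{f_d \geq 0\}$ is $\{|s| \geq z_m\}$ for $d = 2m-2$ and $\{s \geq z_m\}$ for $d = 2m-1$. Hence $\p{f_d(G) \geq 0} = \delta_d$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:sphere}}

We can assume that $\int f\,\dd\sigma = 0$. Suppose first that $d$ and $f$ are even. Multiplying the homogeneous parts of $f$ by powers of $|x|^2$, we obtain a homogeneous polynomial $F$ of degree $d$ which agrees with $f$ on $S^{n-1}$. The vector $X/|X|$ has law $\sigma$ and is independent of $|X|$. Therefore $\E F(X) = 0$ and
\[
\sigma(f \geq 0) = \p{F(X) \geq 0} \geq \delta_d.
\]
For odd $d$, we pass to the even part of $f$, exactly as in \eqref{eq:sym}.

For optimality, take $f(x) = f_d(\sqrt{n}\,x_1)$, which is even when $d$ is. Under $\sigma$, the variable $\sqrt{n}\,x_1$ converges to $G$ in distribution and with all moments. Thus $\int f\,\dd\sigma \to 0$ as $n\to\infty$. Since $f_d(G)$ has no atoms, $\sigma(f \geq \int f\,\dd\sigma) \to \p{f_d(G) \geq 0} = \delta_d$.\hfill$\square$

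\subsection{Proof of Corollary \ref{cor:cub}}

Let $\Psi(x)$ be the vector of all monomials in $x$ of degrees $1, \dots, d$. We have to show that $\E\Psi(X)$ lies in the convex hull of $\Psi(\R^n \setminus A)$. If it does not, then a nonzero linear functional separates the two weakly. In other words, there is a nonconstant polynomial $f$ of degree at most $d$ with $f \leq \E f(X)$ on $\R^n\setminus A$. Level sets of $f$ have measure zero, so Theorem \ref{thm:mean} gives
\[
\p{X \in A} \geq \p{f(X) > \E f(X)} \geq \delta_d,
\]
contrary to the assumption.

For the last statement, let $A = \{x : f_d(x_1) \geq 0\}$. If $Y$ avoids $A$, then $\E f_d(Y_1) < 0 = \E f_d(X_1)$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:tail}}

We normalise so that $\E F(X) = 1$ and put $t = K_k(b)$. Fix $\e > 0$ and apply Lemma \ref{lm:line} to $F$ and $U = \{F < t\}$. The polynomial $Q(s) = F(a+sw)$ is nonnegative, has degree at most $2k$ and satisfies $\E Q(G) < 1+\e$. Passing to complements and using Lemma \ref{lm:K},
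\[
\p{F(X) \geq t} < \p{Q(G) \geq t} + \e \leq \p{(1+\e)K_k(G) \geq t} + \e.
\]
As $\e \downarrow 0$, the right hand side tends to $\p{K_k(G) \geq K_k(b)}$. By the monotonicity of $K_k$, this is $\p{|G| \geq b}$, which proves \eqref{eq:tail}.

Now let $b \geq z_k$ and
\[
F(x) = \left(\sum_{j=0}^k h_j(b)h_j(x_1)\right)^2.
\]
Then $\E F(X) = K_k(b)$. By interlacing, $h_0, \dots, h_k$ are nonnegative and nondecreasing on $[z_k,\infty)$. Hence $F(x) \geq K_k(b)^2$ whenever $x_1 \geq b$, and the left hand side of \eqref{eq: tail} is at least $\p{G \geq b}$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:Herm}}

For large $t$, let $b$ and $\beta$ be the positive numbers with $K_k(b) = t^2$ and $h_k(\beta) = t$. Then $\p{|h_k(G)| \geq t} = \p{|G| \geq \beta}$, while Theorem \ref{thm:tail} with $F=f^2$ gives $\p{|f(X)| \geq t} \leq \p{|G| \geq b}$. As $t \to \infty$,
\[
\frac{h_k(\beta)^2}{h_k(b)^2} = \frac{K_k(b)}{h_k(b)^2} = 1 + \frac{k}{b^2} + O(b^{-4}).
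\]
Since $(\log h_k^2)'(s) = 2k/s + O(s^{-3})$, we get $\beta = b + \frac{1}{2b} + O(b^{-3})$. Thus $\beta^2 - b^2 \to 1$ and $\p{|G| \geq b}/\p{|G| \geq \beta} \to \sqrt{e}$.\hfill$\square$

\section{Further remarks}

\subsection{Spheres of a fixed dimension}
Corollary \ref{cor:sphere} does not give the exact minimum on a given sphere $S^{n-1}$, $n \geq 3$. The lines produced by Lemma \ref{lm:line} retain no information about $n$, so our argument cannot reach it. For even $d$ and polynomials which are not even, \eqref{eq:sym} shows only that the best dimension-free constant on spheres lies between $\delta_d/2$ and $\delta_d$.

\subsection{Random signs}
By the invariance principle \cite{MOO}, the bound of Theorem \ref{thm:mean} holds up to an error $o(1)$ for multilinear polynomials of a fixed degree and variance $1$ in random signs, as the largest influence tends to $0$. It does not hold for all polynomials in random signs. For instance, $(1+x_1)(1+x_2)$ is at least its mean on a quarter of $\{-1,1\}^2$, and $\frac14 < \delta_2$. We do not know the optimal constant on the discrete cube for $d \geq 2$.

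\subsection{A single chaos}
The proofs use that restriction to a line does not increase the degree. Membership in a fixed Wiener chaos is not preserved in this way, and extremal problems on a single chaos need not have one-dimensional solutions, see \cite{Ga}. It would be interesting to find the best constant in \eqref{eq:mean} on the chaos of order $d \geq 3$.

\end{document}
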